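\documentclass[12pt,leqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[margin=1in]{geometry}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{ques}{Question}
\numberwithin{equation}{section}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cT}{\mathcal{T}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\divg}{div}

\begin{document}
\title[Isodiametric surgery]{Isodiametric-type surgery for the whole spectrum of membranes and plates}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $n\geq 2$. We prove that every open set $\Omega\subset\bR^n$ of finite volume and perimeter can be exchanged for an open set $\Omega'$ with
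\[
P(\Omega')\leq P(\Omega),\qquad \lambda_k(\Omega')\leq\lambda_k(\Omega)\ \text{ for all }k,\qquad D(\Omega')\leq C\,P(\Omega)^{\frac1{n-1}}.
\]
Here $P$ is the perimeter, $D$ is the diameter, and $\lambda_k$ are the eigenvalues of the fixed membrane, the clamped plate, the buckling problem, or any of their higher order versions. The constant depends only on the dimension and the order. Hence every increasing lower semicontinuous functional of the whole spectrum has an open minimizer of given perimeter, with diameter bounded independently of the functional. For membranes, this answers a question of Bucur and Freitas and of De Philippis and Velichkov. At fixed volume, the method gives bounded minimizers in the measurable class for every eigenvalue of the clamped plate and of the buckling problem.
\end{abstract}

\maketitle

\section{Introduction}\label{sec-1}

Minimizing the frequencies of a membrane or a plate of given size is a problem that goes back to Rayleigh. For higher eigenvalues the optimal shape is rarely explicit, and the first task is to keep competitors from spreading out to infinity. This paper gives a way of doing so that treats all eigenvalues at once.

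We fix integers $n\geq2$ and $0\leq p<m$. Let $\cO$ be the class of nonempty open subsets of $\bR^n$ of finite volume. For $\Omega\in\cO$, let $|\Omega|$, $P(\Omega)$ and $D(\Omega)$ be its volume, De Giorgi perimeter and diameter. The problem
\begin{align}\label{eq-problem}
(-\Delta)^mu=\lambda(-\Delta)^pu\quad\text{in }\Omega,\qquad u\in H_0^m(\Omega),
\end{align}
has eigenvalues
\[
0<\lambda_1(\Omega)\leq\lambda_2(\Omega)\leq\cdots\nearrow\infty,
\]
repeated according to multiplicity. The choices $(m,p)=(1,0)$, $(2,0)$ and $(2,1)$ give the fixed membrane, the clamped plate and the buckling problem. For a functional $F$ of these eigenvalues, consider
\begin{align}\label{eq-min}
\min\{F(\Omega):\Omega\in\cO,\ P(\Omega)=1\}.
\end{align}

For membranes, De Philippis and Velichkov proved the following.
\begin{thm}[{\cite[Theorems 1.1 and 1.2]{DPV14}}]\label{thm-DPV}
Let $(m,p)=(1,0)$ and $F=f(\lambda_{k_1},\ldots,\lambda_{k_q})$. Assume that $f$ is locally Lipschitz and tends to $+\infty$ at infinity, and that on each compact set avoiding the origin there is $c>0$ with $f(x)-f(y)\geq c|x-y|$ whenever $x\geq y$ coordinatewise. Then \eqref{eq-min} has a solution, and every solution is bounded and connected.
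\end{thm}

Their bound on the diameter depends on $f$ and on the largest eigenvalue involved. In the plane there is no such dependence. The convex hull of a connected set has smaller perimeter and smaller eigenvalues, so every solution satisfies $D(\Omega)\leq\frac12$. This is the starting point of Bucur and Freitas \cite{BF13}. For $n\geq3$ the convex hull can increase the perimeter by an arbitrary factor, and the following question arises. It was raised for $F=\lambda_k$ in \cite{BF13}; see also \cite[Section 1]{vdB15} and \cite[Remark 1.4]{DPV14}.
\begin{ques}\label{ques-1}
Let $n\geq3$. Are the diameters of the minimizers in Theorem \ref{thm-DPV} bounded by a constant that depends neither on the indices $k_1,\ldots,k_q$ nor on $f$?
\end{ques}

The closest earlier tools are the surgeries of Mazzoleni and Pratelli \cite{MP13} and of Bucur and Mazzoleni \cite{BM15}. They lower finitely many membrane eigenvalues at fixed volume, and the second also controls the perimeter. In both, the diameter of the new set depends on how much of the spectrum is retained. Our main theorem retains all of it, and so replaces the convex hull in every dimension.
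\begin{thm}\label{thm-main1}
There is a constant $C(n,m)$ such that, for every $\Omega\in\cO$ of finite perimeter, some $\Omega'\in\cO$ satisfies
\[
P(\Omega')\leq P(\Omega),\qquad D(\Omega')\leq C(n,m)P(\Omega)^{\frac1{n-1}},
\]
and
\[
\lambda_k(\Omega')\leq\lambda_k(\Omega)\qquad\text{for every }k\geq1.
\]
\end{thm}

Let $\cO_1=\{\Omega\in\cO:P(\Omega)\leq1\}$. We call $F:\cO_1\to[-\infty,\infty]$ \emph{admissible} if
\[
F(\Omega)\leq\liminf_{j\to\infty}F(\Omega_j)\quad\text{whenever}\quad\lambda_k(\Omega)\leq\liminf_{j\to\infty}\lambda_k(\Omega_j)\ \text{ for every }k.
\]
Constant sequences show that such an $F$ is a nondecreasing function of the spectrum. Every continuous nondecreasing function of finitely many eigenvalues is admissible. So are $\sum_kc_k\lambda_k$ and $\sup_kc_k\lambda_k$, for any $c_k\geq0$.
\begin{thm}\label{thm-main2}
There is a constant $C(n,m)$ such that the following holds for every admissible $F$.
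\begin{enumerate}[(a)]
\item Problem \eqref{eq-min} has a solution with $D(\Omega)\leq C(n,m)$.
\item Suppose that $F(t\Omega)<F(\Omega)$ whenever $t>1$ and $t\Omega\in\cO_1$. Then the orthogonal projection of any solution onto any line has length at most $C(n,m)$. In particular, every connected solution satisfies $D(\Omega)\leq C(n,m)$.
\end{enumerate}
\end{thm}

The functionals of Theorem \ref{thm-DPV} satisfy the hypothesis in (b), and their minimizers are connected. We therefore obtain:
\begin{cor}
Question \ref{ques-1} has an affirmative answer in every dimension.
\end{cor}

Our proof does not use the maximum principle, which is why it covers plates. For $m\geq2$, the existence results in $\bR^n$ that we know of concern the first eigenvalue or assume convexity. Ashbaugh and Bucur \cite{AB03} treated the first buckling eigenvalue of simply connected planar sets of given area. Leylekian \cite{Ley24} treated the first polyharmonic eigenvalue at fixed volume for $n\leq4m$. Under a perimeter constraint, Carriero, Cito and Leaci \cite{CCL24} treated the first buckling eigenvalue, and the higher ones among convex sets. Theorem \ref{thm-main2} covers all eigenvalues at fixed perimeter without convexity. At fixed volume we prove the following.
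\begin{thm}\label{thm-main3}
For every $\epsilon>0$ there is a constant $C(n,m,\epsilon)$ with this property. If $\Omega\in\cO$, $|\Omega|\leq1$ and $\Lambda\geq1$, then some $\Omega'\in\cO$ satisfies
\[
|\Omega'|\leq1,\qquad D(\Omega')\leq C(n,m,\epsilon)\Lambda^{\frac{n-1+\epsilon}{2(m-p)}},
\]
and $\lambda_k(\Omega')\leq\lambda_k(\Omega)$ for every $k$ with $\lambda_k(\Omega)\leq\Lambda$.
\end{thm}

For a measurable set $E$ of finite volume, let $\tilde\lambda_k(E)$ be the min-max values of \eqref{eq-problem} on the space
\[
\tilde H_0^m(E)=\{u\in H^m(\bR^n):u=0\text{ a.e. outside }E\}.
\]
The next statement extends the existence theorem of Bucur \cite{Buc12} and of Mazzoleni and Pratelli \cite{MP13} from membranes to all the problems \eqref{eq-problem}.
\begin{cor}\label{cor-volume}
Let $f:(0,\infty)^k\to\bR$ be continuous and nondecreasing in each variable, with $f(x)\to\infty$ as $|x|\to\infty$. Among measurable sets with $|E|=1$ and $\tilde\lambda_k(E)<\infty$, the quantity $f(\tilde\lambda_1(E),\ldots,\tilde\lambda_k(E))$ is minimized by a bounded set. The minimum equals the infimum of $f(\lambda_1,\ldots,\lambda_k)$ over open sets of unit volume. The same holds for $\tilde\lambda_k$ alone, with a minimizer of diameter at most $C(n,m,\epsilon)k^{1-\frac1n+\epsilon}$.
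\end{cor}
We do not prove that the minimizers in Corollary \ref{cor-volume} are open, and we do not claim that the exponent of $k$ is optimal.

The geometric idea comes from the work of Gu and Wan \cite{GW26} on isodiametric bounds for Steklov eigenvalues, which builds on \cite{BBG17}. They slice a domain by the level sets of a height function and apply the isoperimetric inequality in each slice. Since the slice volume can be very irregular, they then select one of its dyadic level sets that is not too short. In their setting the large lateral area of a thin region makes Steklov eigenvalues small. In ours, it is the perimeter saved by deleting the region. Deleting thin slices and replacing discarded pieces by a standard body are ideas from \cite{MP13,BM15}. The new point is that a bounded share of the saved perimeter buys a single cube that restores the lost eigenvalues at every frequency.

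Section \ref{sec-2} contains the basic inequalities, and Section \ref{sec-3} gives examples that delimit Theorem \ref{thm-main1}. Section \ref{sec-4} counts the eigenvalues lost in a cut. Section \ref{sec-5} selects the heights at which to cut and proves Theorems \ref{thm-main1} and \ref{thm-main3}. Theorem \ref{thm-main2} and Corollary \ref{cor-volume} are derived in Section \ref{sec-6}.

\section{Preliminaries}\label{sec-2}

The notation $X\lesssim Y$ stands for $X\leq CY$, where $C$ depends only on $n$, $m$ and, once they are introduced, the parameters $N$ and $\eta$. We put $s=m-p$ and write $x=(x',x_n)$. For $I\subset\bR$, set
\[
Z_I=\bR^{n-1}\times I,\qquad\Omega[I]=\Omega\cap Z_I.
\]
The norms of $L^2(\bR^n)$ and $L^2(Z_I)$ are $\|\cdot\|$ and $\|\cdot\|_I$. The set of heights and the slice volume of $\Omega$ are
\[
\pi(\Omega)=\{x_n:x\in\Omega\},\qquad a(t)=\cH^{n-1}(\Omega\cap\{x_n=t\}).
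\]
Functions in $H_0^m(\Omega)$ are extended by zero, and functions of one variable are viewed as functions of $x_n$.

\subsection{Variational properties}
Let $\nabla^ju$ be the tensor of all derivatives of order $j$, so that $\|\nabla^ju\|^2=\int|\xi|^{2j}|\hat u|^2d\xi$. The eigenvalues of \eqref{eq-problem} are the min-max values of $\|\nabla^mu\|^2/\|\nabla^pu\|^2$ on $H_0^m(\Omega)$. Define
\[
\cN_\Omega(\omega)=\#\{k:\lambda_k(\Omega)\leq\omega^{2s}\},\qquad\cN_\emptyset=0.
\]
This function increases with $\Omega$, is additive over disjoint open sets, and satisfies $\cN_{t\Omega}(\omega)=\cN_\Omega(t\omega)$. The inequalities $\lambda_k(\Omega')\leq\lambda_k(\Omega)$ hold for all $k$ exactly when $\cN_{\Omega'}\geq\cN_\Omega$.

Part (a) of the next lemma is a rough form of the inequalities of Li--Yau \cite{LY83} and Levine--Protter \cite{LP85}.
\begin{lem}\label{lem-count}
\begin{enumerate}[(a)]
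\item There is $c_0=c_0(n,m)$ such that $\cN_\Omega(\omega)\leq c_0|\Omega|\omega^n$ for all $\Omega\in\cO$ and $\omega>0$.
\item For each $v>0$ there is an open cube $Q$ of side $\lesssim v^{\frac1n}$ such that $\cN_Q(\omega)\geq\lfloor v\omega^n\rfloor$ for all $\omega>0$.
\end{enumerate}
\end{lem}
\begin{proof}
Let $k=\cN_\Omega(\omega)$, and take eigenfunctions $u_1,\ldots,u_k$ with $\nabla^pu_i$ orthonormal. Put $G(\xi)=\sum_i|\xi|^{2p}|\hat u_i(\xi)|^2$. Bessel's inequality, applied to each of the $n^p$ components, gives $G\leq n^p(2\pi)^{-n}|\Omega|$. Moreover $\int G=k$ and $\int|\xi|^{2s}G\leq k\omega^{2s}$. Hence
\[
\frac{3k}4\leq\int_{|\xi|\leq2\omega}G\,d\xi\lesssim|\Omega|\omega^n,
\]
which is (a).

Let $\omega_*^{2s}$ be the first eigenvalue of the unit cube. A cube of side $2\omega_*v^{1/n}$ contains $\lfloor2v^{1/n}\omega\rfloor^n$ disjoint cubes of side $\omega_*/\omega$, each with first eigenvalue $\omega^{2s}$. Since $\lfloor2z\rfloor\geq z$ for $z\geq1$, this proves (b).
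\end{proof}

\subsection{Poincar\'e inequalities in thin slabs}
\begin{lem}\label{lem-poincare}
Let $I$ be an interval of length $\ell$ with $|\Omega[I]|\leq\delta\ell^n$, where $\delta\leq\frac12$. For $u\in H_0^m(\Omega)$ and $0\leq i<j\leq m$,
\begin{align}\label{eq-poincare}
\|\nabla^iu\|_I\lesssim(\delta^{\frac1n}\ell)^{j-i}\|\nabla^ju\|_I.
\end{align}
If $\chi$ is a smooth function of $x_n$ with $|\chi^{(r)}|\lesssim\ell^{-r}$ for $0\leq r\leq m$, then for $0\leq j\leq m$,
\begin{align}\label{eq-commutator}
\|\nabla^j(\chi u)-\chi\nabla^ju\|_I\lesssim\delta^{\frac1n}\|\nabla^ju\|_I.
\end{align}
\end{lem}
\begin{proof}
Tile $Z_I$ by cubes $Q$ of side $\ell$. Let $w$ be a derivative of $u$ of order less than $m$, with mean $w_Q$ on $Q$. Both $w$ and $\nabla w$ vanish a.e. outside $\Omega$. In particular $|Q|w_Q^2\leq\delta\|w\|_{L^2(Q)}^2$. The Sobolev--Poincar\'e and H\"older inequalities give
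\[
\|w\|_{L^2(Q)}\lesssim\|w-w_Q\|_{L^2(Q)}\lesssim\|\nabla w\|_{L^{\frac{2n}{n+2}}(Q)}\leq(\delta\ell^n)^{\frac1n}\|\nabla w\|_{L^2(Q)}.
\]
Summing the squares over $Q$ and iterating gives \eqref{eq-poincare}. Then \eqref{eq-commutator} follows from the Leibniz rule.
\end{proof}

\subsection{Isoperimetric inequalities}
We refer to \cite{Mag12} for sets of finite perimeter. The isoperimetric inequality shows that $|\Omega|\leq1$ for $\Omega\in\cO_1$. Let $\Omega\in\cO$ have finite perimeter, and let $I$ be an open interval. The perimeters of the slices at heights in $I$ integrate to at most $P(\Omega;Z_I)$. Applying the isoperimetric inequality in each slice, as in \cite[Section 5]{GW26}, gives the first of the estimates
\begin{align}\label{eq-slices}
\int_{I\cap\{a>0\}}a(t)^{\frac{n-2}{n-1}}dt\lesssim P(\Omega;Z_I),\qquad|Da|(I)\leq P(\Omega;Z_I).
\end{align}
The second, in which $|Da|$ is the total variation of $a$, follows by testing the perimeter with vertical vector fields. We also use the cutting formula
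\begin{align}\label{eq-cutformula}
P(\Omega[U])=P(\Omega;Z_U)+\sum_{t\in\partial U}a(t).
\end{align}
It holds for every finite union $U$ of bounded open intervals with disjoint closures whose endpoints avoid a certain null set depending on $\Omega$.

\begin{lem}\label{lem-slab}
If $I$ is an open interval of length $\ell$ and $v:=|\Omega[I]|\leq\ell^n$, then $v^{\frac{n-1}n}\lesssim P(\Omega;Z_I)$.
\end{lem}
\begin{proof}
Assume $v>0$, and let $H$ be the essential supremum of $a$ on $I$. If $H\leq2v^{\frac{n-1}n}$, the first estimate in \eqref{eq-slices} gives
\[
P(\Omega;Z_I)\gtrsim H^{-\frac1{n-1}}\int_Ia\,dt\gtrsim v^{\frac{n-1}n}.
\]
Otherwise, the second gives $P(\Omega;Z_I)\geq H-v/\ell\geq v^{\frac{n-1}n}$, because $v^{1/n}\leq\ell$.
\end{proof}

Heights that $\Omega$ does not reach can be removed at no cost.
\begin{lem}\label{lem-compress}
Let $\Omega\in\cO$ with $|\pi(\Omega)|<\infty$, and put $\Phi(x)=(x',|\pi(\Omega)\cap(-\infty,x_n)|)$. Then $\Phi(\Omega)$ is an open subset of $\bR^{n-1}\times[0,|\pi(\Omega)|]$ with the same volume and eigenvalues as $\Omega$, and $P(\Phi(\Omega))\leq P(\Omega)$.
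\end{lem}
\begin{proof}
The set $\pi(\Omega)$ is open, so $\Phi|_\Omega$ is injective and locally a translation. This gives everything except the perimeter bound. Let $X\in C_c^1(\bR^n;\bR^n)$ with $|X|\leq1$. The field $Y=X\circ\Phi$ is Lipschitz, $|Y|\leq1$, and $\divg Y=(\divg X)\circ\Phi$ on $\Omega$. Since $|\Omega|<\infty$, we may mollify $Y$ and cut it off at infinity to obtain
\[
\int_{\Phi(\Omega)}\divg X\,dx=\int_\Omega\divg Y\,dx\leq P(\Omega).
\]
Taking the supremum over $X$ finishes the proof.
\end{proof}

\section{Sharpness of the statement}\label{sec-3}

\subsection{Thin crosses and convex hulls}
Let $n\geq3$, and let $\Omega_\epsilon$ be the union of the $n$ boxes obtained from $(-1,1)\times(-\epsilon,\epsilon)^{n-1}$ by permuting coordinates. Then $P(\Omega_\epsilon)\lesssim\epsilon^{n-2}$ and $D(\Omega_\epsilon)\geq2$, while the convex hull contains $\{|x_1|+\cdots+|x_n|<1\}$. Thus neither $\Omega$ nor its convex hull can serve as $\Omega'$ in Theorem \ref{thm-main1}.

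\subsection{Balls and the order of the bound}
Let $\Omega$ be a ball of radius $R$. Any $\Omega'$ lies in a ball of radius $D(\Omega')$, so $\lambda_1(\Omega')\leq\lambda_1(\Omega)$ forces $D(\Omega')\geq R$. Hence the diameter bound in Theorem \ref{thm-main1} is optimal up to the constant.

By Lemma \ref{lem-count}, a cube of perimeter $CP(\Omega)$ has all eigenvalues below those of $\Omega$ when $C$ is large. The content of the theorem is that the perimeter does not increase at all. A ball cannot achieve this in general: for planar membranes, the disk does not minimize $\lambda_2$ at fixed perimeter \cite{BBH09}.

\section{The cutting estimate}\label{sec-4}

In this section $\Omega\in\cO$, $\ell>0$, and $K\subset\bR$ is a union of $b\geq0$ compact intervals at mutual distance at least $3\ell$. The \emph{collars} of $K$ are the $2b$ open intervals of length $\ell$ that lie outside $K$ and are adjacent to it. We assume that
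\begin{align}\label{eq-thin}
|\Omega[I]|\leq\delta\ell^n\qquad\text{for every collar }I.
\end{align}
Cutting $\Omega$ inside the collars raises its eigenvalues. We show that, apart from a controlled number of them, the relative increase is smaller than any prescribed power of $\delta$.

\begin{prop}\label{prop-cut}
For every integer $N\geq1$ there are $\delta_0,C_1>0$, depending only on $n,m,N$, with the following property. Assume \eqref{eq-thin} with $0<\delta\leq\delta_0$, and let $U\subset\bR$ be an open set containing $\{t:\dist(t,K)\leq\frac{2\ell}3\}$. Then $\tau:=1+C_1\delta^{\frac Nn}\leq2$, and for every $\omega>0$,
\[
\cN_\Omega(\omega)\leq\cN_{\Omega[U]}(\tau\omega)+\cN_{\Omega[\bR\setminus K]}(\tau\omega)+2bN^2\lfloor c_0\ell^n\omega^n\rfloor.
\]
\end{prop}

This is trivial for $b=0$, so we assume $b\geq1$.

\subsection{Eigenfunctions in the collars}
Fix $\omega>0$, and let $V$ be the span of the eigenfunctions of $\Omega$ with eigenvalue at most $\omega^{2s}$. For $0\leq i\leq N$, let $J_i$ be the union of the open intervals of length $(1+\frac{2i}N)\frac\ell3$ concentric with the collars. So $J_0$ consists of their middle thirds, and $J_N$ of the collars themselves. We require $3^n\delta_0\leq\frac12$, so that Lemma \ref{lem-poincare} applies on each of these intervals with $3^n\delta$ in place of $\delta$. Set
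\[
y_i(u)=\|\nabla^mu\|_{J_i}^2+\omega^{2s}\|\nabla^pu\|_{J_i}^2.
\]
The next lemma is proved by iterating a Caccioppoli inequality.

\begin{lem}\label{lem-decay}
There is a subspace $W\subset V$ of codimension at most $2bN^2\lfloor c_0\ell^n\omega^n\rfloor$ such that
\[
y_0(u)\lesssim\delta^{\frac Nn}\omega^{2s}\|\nabla^pu\|^2\qquad\text{for all }u\in W.
\]
\end{lem}
\begin{proof}
Let $\cT:V\to V$ multiply each eigenfunction with eigenvalue $\lambda$ by $\lambda\omega^{-2s}$. For $w\in V$ and $\varphi\in H_0^m(\Omega)$,
\begin{align}\label{eq-weak}
\int\nabla^mw\cdot\nabla^m\varphi\,dx=\omega^{2s}\int\nabla^p(\cT w)\cdot\nabla^p\varphi\,dx.
\end{align}
Also $\|\nabla^p\cT w\|\leq\|\nabla^pw\|$ and $\|\nabla^mw\|\leq\omega^s\|\nabla^pw\|$.

Let $S=\Omega[J_N]$, and let $V_S$ be the span of the eigenfunctions of $S$ with eigenvalue at most $(\delta^{-1/n}\omega)^{2s}$. The set $S$ is a disjoint union of $2b$ open sets of volume at most $\delta\ell^n$. Lemma \ref{lem-count}(a), applied to each of them, gives
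\[
\dim V_S\leq2b\lfloor c_0\ell^n\omega^n\rfloor.
\]
For $0\leq i<N$, choose $\chi_i\in C_c^\infty(J_{i+1})$ with $0\leq\chi_i\leq1$, $\chi_i=1$ on $J_i$, and $|\chi_i^{(r)}|\lesssim\ell^{-r}$ for $r\leq m$. Let $W$ be the set of $u\in V$ such that
\[
\int\nabla^p(\chi_i\cT^qu)\cdot\nabla^pz\,dx=0\qquad\text{for all }z\in V_S\text{ and }0\leq i,q<N.
\]
Its codimension is at most $N^2\dim V_S$.

Fix $u\in W$ and put $Y_i=\max_{0\leq q\leq i}y_i(\cT^qu)$. Let $0\leq q\leq i<N$ and $w=\cT^qu$. By \eqref{eq-commutator},
\begin{align}\label{eq-step1}
\|\nabla^m(\chi_iw)-\chi_i\nabla^mw\|\lesssim\delta^{\frac1n}Y_{i+1}^{\frac12},
\end{align}
and in particular $\|\nabla^m(\chi_iw)\|\lesssim Y_{i+1}^{1/2}$. The function $\chi_iw$ belongs to $H_0^m(S)$ and is orthogonal to $V_S$. Therefore
\begin{align}\label{eq-step2}
\omega^s\|\nabla^p(\chi_iw)\|\leq\delta^{\frac sn}\|\nabla^m(\chi_iw)\|\lesssim\delta^{\frac1n}Y_{i+1}^{\frac12}.
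\end{align}
Now take $\varphi=\chi_iw$ in \eqref{eq-weak}. Since $\omega^s\|\nabla^p\cT w\|_{J_{i+1}}\leq Y_{i+1}^{1/2}$, the right-hand side is $\lesssim\delta^{1/n}Y_{i+1}$ by \eqref{eq-step2}. Using \eqref{eq-step1} on the left-hand side, we get
\[
\int\chi_i|\nabla^mw|^2dx\lesssim\delta^{\frac1n}Y_{i+1}.
\]
As $\chi_i=1$ on $J_i$, this estimate and \eqref{eq-step2} give $y_i(w)\lesssim\delta^{1/n}Y_{i+1}$. Hence $Y_i\lesssim\delta^{1/n}Y_{i+1}$ for $0\leq i<N$. Finally, $Y_0=y_0(u)$ and $Y_N\leq2\omega^{2s}\|\nabla^pu\|^2$.
\end{proof}

\subsection{Proof of the cutting estimate}
We use an IMS-type localization in the height variable.
\begin{proof}[Proof of Proposition \ref{prop-cut}]
Choose a smooth $\theta:\bR\to[0,\frac\pi2]$ that equals $0$ where $\dist(t,K)\leq\frac\ell3$ and equals $\frac\pi2$ where $\dist(t,K)\geq\frac{2\ell}3$, with $|\theta^{(r)}|\lesssim\ell^{-r}$ for $r\leq m$. Put $\phi=\cos\theta$ and $\psi=\sin\theta$. The map
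\[
W\to H_0^m(\Omega[U])\oplus H_0^m(\Omega[\bR\setminus K]),\qquad u\mapsto(\phi u,\psi u),
\]
is injective because $\phi^2+\psi^2=1$. Off $\overline{J_0}$, the function $\theta$ is locally constant. On $J_0$ we apply \eqref{eq-commutator}. For $j\in\{p,m\}$ this gives
\[
\Big|\|\nabla^j(\phi u)\|^2+\|\nabla^j(\psi u)\|^2-\|\nabla^ju\|^2\Big|\lesssim\|\nabla^ju\|_{J_0}^2.
\]
By Lemma \ref{lem-decay}, there is $\gamma=C\delta^{N/n}$ such that, if $\gamma\leq\frac14$, every nonzero $u\in W$ satisfies
\[
\frac{\|\nabla^m(\phi u)\|^2+\|\nabla^m(\psi u)\|^2}{\|\nabla^p(\phi u)\|^2+\|\nabla^p(\psi u)\|^2}\leq\frac{1+\gamma}{1-\gamma}\,\omega^{2s}\leq\big((1+4\gamma)\omega\big)^{2s}.
\]
We take $C_1=4C$ and choose $\delta_0$ so that $\gamma\leq\frac14$. The min-max principle on the direct sum yields
\[
\dim W\leq\cN_{\Omega[U]}(\tau\omega)+\cN_{\Omega[\bR\setminus K]}(\tau\omega).
\]
Since $\dim V=\cN_\Omega(\omega)$, the proposition follows.
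\end{proof}

\section{The level hyperplane method}\label{sec-5}

\subsection{Selection of a level}
In \cite[Lemma 5.2]{GW26}, the heights are sorted by the dyadic size of $a(t)$, and a class of not too small measure is selected. Our cutoff functions need intervals, so we sort by averages of $a$ instead. We also select the \emph{first} class that is too large. This keeps the number of cuts small.

Let $0<\eta\leq\frac1{2n}$, $0<\ell_0<1$ and $\ell_j=16^{-j}\ell_0$. A \emph{cell} of length $\ell_j$ is an interval $[i\ell_j,(i+1)\ell_j]$ with $i\in\bZ$. We call such a cell $I$ \emph{heavy} if $|\Omega[I]|>\ell_j^{n+\eta}$.

\begin{lem}\label{lem-select}
Let $\Omega\in\cO$ with $|\Omega|\leq1$, and let $A\geq\ell_0^{-n-\eta}$. If $|\pi(\Omega)|>2A\ell_0$, then there are $\ell\in\{\ell_1,\ell_2,\ldots\}$ and a union $K$ of $b\geq0$ disjoint compact intervals with endpoints in $16\ell\bZ$ such that:
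\begin{enumerate}[(i)]
\item $K$ and its collars of length $\ell$ have total length at most $3A\ell_0$.
\item Every cell $I$ of length $\ell$ not contained in $K$ satisfies $|\Omega[I]|\leq\delta\ell^n$, where $\delta=16^{n+1}\ell^\eta$.
\item Call a cell of length $\ell$ \emph{outer} if it is neither contained in $K$ nor the closure of a collar. The number $M$ of heavy outer cells satisfies
\[
M\geq b,\qquad M\geq\tfrac12A(\ell_0/\ell)^{\frac12}\geq1.
\]
\end{enumerate}
\end{lem}
\begin{proof}
Start with $K_{-1}=\emptyset$. Let $\nu_j$ be the number of heavy cells of length $\ell_j$ not contained in $K_{j-1}$, and let $K_j$ be the union of $K_{j-1}$ with these cells. Each $\nu_j$ is finite, and $\nu_0\leq A$.

Let $t\in\pi(\Omega)$. Since $\Omega$ is open, $a$ is bounded below by a positive constant near $t$. Hence every sufficiently short cell containing $t$ is heavy, and $t\in\bigcup_jK_j$. If $\nu_j\leq8^jA$ for all $j$, then
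\[
|\pi(\Omega)|\leq\sum_{j\geq0}\nu_j\ell_j\leq A\ell_0\sum_{j\geq0}2^{-j}=2A\ell_0,
\]
contrary to the hypothesis. So there is a first $j$ with $\nu_j>8^jA$, and $j\geq1$. Put $\ell=\ell_j$ and $K=K_{j-1}$. By the choice of $j$,
\[
|K|\leq2A\ell_0,\qquad b\leq\sum_{i<j}8^iA\leq\tfrac178^jA.
\]
Thus $2b\ell\leq A\ell_0$, which gives (i). A cell of length $\ell$ not contained in $K$ lies in a cell of length $16\ell$ not contained in $K$. The latter is not heavy, which gives (ii). Finally, $M\geq\nu_j-2b\geq\frac578^jA$ and $(\ell_0/\ell)^{1/2}=4^j$, which gives (iii).
\end{proof}

\subsection{Surgery in one direction}
\begin{prop}\label{prop-onedir}
There is $L=L(n,m)$ with the following property. If $\Omega\in\cO_1$ and $|\pi(\Omega)|>L$, then there are a bounded open set $U\subset\bR$ with $|U|\leq L$, a number $\tau\in[1,2]$, and an open cube $Q$ such that $\Omega_1:=\Omega[U]$ satisfies
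\begin{align}\label{eq-onedir}
P(\tau\Omega_1)+P(Q)<P(\Omega),\qquad\cN_\Omega\leq\cN_{\tau\Omega_1}+\cN_Q.
\end{align}
\end{prop}
\begin{proof}
Fix $\eta=\frac1{2n}$ and $N=2n^2(n+1)$, so that $N\eta/n=n+1$. Let $\ell_0$ be small in terms of $n$ and $m$, and put
\[
A=\ell_0^{-n-1},\qquad L=3A\ell_0.
\]
None of the implied constants below depends on $\ell_0$. Take $\ell,K,b,\delta,M$ from Lemma \ref{lem-select}. For small $\ell_0$ we have $\delta\leq\delta_0$, so Proposition \ref{prop-cut} applies and provides $\tau$.

We first estimate the perimeter saved by deleting the outer cells. Define $g$ and $\mu$ by
\[
g=\sum_{I\text{ outer}}|\Omega[I]|^{\frac{n-1}n}=\mu\,\ell^{\frac{(n+\eta)(n-1)}n}.
\]
By Lemma \ref{lem-slab}, there is $c_1=c_1(n)>0$ such that the perimeter of $\Omega$ in the open slabs over the outer cells is at least $c_1g$. In particular $g<\infty$. Each heavy cell contributes at least $1$ to $\mu$, so $\mu\geq M$. Property (iii) then gives
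\begin{align}\label{eq-mu}
\mu\geq b,\qquad g\geq\ell^n,\qquad\mu\ell^{\eta(n-1)}\geq\mu\ell^{\frac12}\geq\tfrac12\ell_0^{-n}.
\end{align}
The surgery has three costs, and we compare each with $g$.

The first is the area of the cuts. In the third of each collar farthest from $K$, choose an interior height $t$ with $a(t)\leq3\delta\ell^{n-1}$, outside the null set excluded in \eqref{eq-cutformula}. Let $U$ be the union of the $b$ open intervals that have these endpoints and contain the components of $K$. Then $|U|\leq L$ by (i), and
\[
\sum_{t\in\partial U}a(t)\lesssim\mu\ell^{n-1+\eta}=\ell^{\frac\eta n}g.
\]
By \eqref{eq-cutformula},
\begin{align}\label{eq-cost1}
P(\Omega_1)\leq P(\Omega)-c_1g+C\ell^{\frac\eta n}g.
\end{align}
In particular $P(\Omega_1)\leq1$ if $\ell_0$ is small.

The second is the dilation. We have $\tau-1\lesssim\delta^{N/n}\lesssim\ell^{n+1}\leq\ell g$, and hence
\begin{align}\label{eq-cost2}
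P(\tau\Omega_1)=\tau^{n-1}P(\Omega_1)\leq P(\Omega_1)+C\ell g.
\end{align}

The third is the cube. By (ii) and \eqref{eq-mu},
\[
|\Omega[\bR\setminus K]|\leq2b\delta\ell^n+(\delta\ell^n)^{\frac1n}g\lesssim\mu\ell^n.
\]
Proposition \ref{prop-cut} and Lemma \ref{lem-count}(a) therefore give a number $v$ with $0<v\lesssim\mu\ell^n$, independent of $\omega$, such that
\[
\cN_\Omega(\omega)-\cN_{\tau\Omega_1}(\omega)\leq v\omega^n\qquad\text{for all }\omega>0.
\]
The left-hand side is an integer, so it is at most $\lfloor v\omega^n\rfloor$. The cube $Q$ of Lemma \ref{lem-count}(b) thus satisfies the second inequality in \eqref{eq-onedir}. By \eqref{eq-mu}, its perimeter is
\begin{align}\label{eq-cost3}
P(Q)\lesssim\mu^{\frac{n-1}n}\ell^{n-1}=\big(\mu\ell^{\eta(n-1)}\big)^{-\frac1n}g\lesssim\ell_0g.
\end{align}

Adding \eqref{eq-cost1}, \eqref{eq-cost2} and \eqref{eq-cost3}, we obtain
\[
P(\tau\Omega_1)+P(Q)\leq P(\Omega)-\big(c_1-C\ell_0^{\frac\eta n}\big)g.
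\]
Since $g>0$, the right-hand side is less than $P(\Omega)$ once $\ell_0$ is small.
\end{proof}

\subsection{The perimeter-diameter estimate}
\begin{proof}[Proof of Theorem \ref{thm-main1}]
By scaling, assume $P(\Omega)=1$. Put $R_0=1$ and $R_{i+1}=2R_i+2L+1$. We construct $\Omega^0=\Omega,\Omega^1,\ldots,\Omega^n$ in $\cO_1$ such that $\cN_{\Omega^i}\geq\cN_\Omega$ and the first $i$ coordinates of all points of $\Omega^i$ lie in $[0,R_i]$.

Given $\Omega^i$, use $x_{i+1}$ as the height. If $|\pi(\Omega^i)|\leq L$, put $G=\Omega^i$. Otherwise apply Proposition \ref{prop-onedir} to $\Omega^i$. The cube has side less than $1$, since $P(Q)<1$. Place it above $\tau\Omega_1$, with all its other coordinates in $[0,1]$, and put $G=\tau\Omega_1\cup Q$.

In both cases $G\in\cO_1$, $\cN_G\geq\cN_\Omega$ and $|\pi(G)|\leq2L+1$, and the first $i$ coordinates lie in $[0,2R_i]$ on $G$. Let $\Omega^{i+1}$ be the image of $G$ under the map of Lemma \ref{lem-compress}, which changes only $x_{i+1}$. This completes the induction, and $\Omega'=\Omega^n\subset[0,R_n]^n$ has the required properties.
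\end{proof}

\subsection{The volume-diameter estimate}
Below a fixed frequency, the thin part carries no eigenvalue and the cube is not needed.
\begin{proof}[Proof of Theorem \ref{thm-main3}]
Put $\kappa=\Lambda^{\frac1{2s}}\geq1$ and $\eta=\min\{\epsilon,\frac1{2n}\}$, and fix $N$ with $N\eta/n\geq n+2$. Let $\ell_0=c/\kappa$ and $A=\ell_0^{-n-\eta}$, where $c>0$ is small in terms of $n,m,\eta$.

Suppose that $|\pi(\Omega)|>2A\ell_0$, and apply Lemma \ref{lem-select}. Let $U$ be the union of $K$ and its collars, which is open, and put $\Omega_1=\Omega[U]$. Sum the square of \eqref{eq-poincare} over the cells not contained in $K$. This gives
\[
\|\nabla^pu\|\lesssim\ell^s\|\nabla^mu\|\qquad\text{for }u\in H_0^m(\Omega[\bR\setminus K]).
\]
Since $\ell\kappa\leq c$, for small $c$ we have $\cN_{\Omega[\bR\setminus K]}(2\kappa)=0$ and $c_0\ell^n\kappa^n<1$. Proposition \ref{prop-cut} then yields
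\[
\cN_\Omega(\omega)\leq\cN_{\tau\Omega_1}(\omega)\qquad\text{for }0<\omega\leq\kappa.
\]
At least one heavy cell has been deleted, and $\tau-1\lesssim\ell^{n+2}$. So, for small $c$,
\[
|\tau\Omega_1|\leq(1+C\ell^{n+2})(1-\ell^{n+\eta})\leq1.
\]

If instead $|\pi(\Omega)|\leq2A\ell_0$, take $\Omega_1=\Omega$ and $\tau=1$. In both cases,
\[
|\pi(\tau\Omega_1)|\leq6A\ell_0\lesssim\kappa^{n-1+\eta}.
\]
Apply Lemma \ref{lem-compress}, and repeat the procedure in the other coordinate directions. Each step at most doubles the bounds already obtained, so the final set has diameter $\lesssim\kappa^{n-1+\eta}$. Its counting function is at least $\cN_\Omega$ on $(0,\kappa]$, which is the claimed inequality between eigenvalues. If an empty set occurs at some step, then $\cN_\Omega(\kappa)=0$ and we take the unit cube for $\Omega'$.
\end{proof}

\section{Existence of minimizers}\label{sec-6}

\subsection{Limits and open representatives}
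\begin{lem}\label{lem-limit}
Let $\Omega_j\in\cO$ lie in a fixed ball $B$, and suppose that $\lambda_k(\Omega_j)\to\lambda_k^\infty\in[0,\infty]$ for every $k$. Along a subsequence, there is a measurable set $E\subset B$ with $\mathbf 1_E\leq\liminf_j\mathbf 1_{\Omega_j}$ a.e. and $\tilde\lambda_k(E)\leq\lambda_k^\infty$ for every $k$.
\end{lem}
\begin{proof}
Take eigenfunctions $u_{k,j}$ of $\Omega_j$ with $\nabla^pu_{k,j}$ orthonormal for each $j$. If $\lambda_k^\infty<\infty$, then $(u_{k,j})_j$ is bounded in $H_0^m(B)$. Along a diagonal subsequence, each such sequence converges to some $u_k$ weakly in $H^m$, strongly in $H^{m-1}$, and a.e. Let $E\subset B$ be the union of the sets $\{u_k\neq0\}$. The pointwise convergence gives the first claim. For $u=\sum_{i\leq k}c_iu_i$ we have $\|\nabla^pu\|^2=\sum c_i^2$ and $\|\nabla^mu\|^2\leq\lambda_k^\infty\sum c_i^2$, which gives the second.
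\end{proof}

The following argument with outward minimizing sets is the one used for $m=1$ in \cite{DPV14}.
\begin{lem}\label{lem-hull}
Let $E$ be a measurable subset of an open ball $B$, with $|E|>0$ and $P(E)<\infty$. Then there is $\Omega\in\cO$ with $\Omega\subset B$, $P(\Omega)\leq P(E)$, and $\lambda_k(\Omega)\leq\tilde\lambda_k(E)$ for every $k$.
\end{lem}
\begin{proof}
By compactness in $BV$, some $G$ minimizes the perimeter among sets with $E\subset G\subset B$. Intersection with $B$ does not increase perimeter, so $P(G)\leq P(G\cup B_r(x))$ for every ball $B_r(x)$. With $h(r)=|B_r(x)\setminus G|$, this gives $P(G;B_r(x))\leq h'(r)$ for a.e. $r$. Therefore
\[
h(r)^{\frac{n-1}n}\lesssim P(B_r(x)\setminus G)\leq2h'(r)\qquad\text{for a.e. }r.
\]
If $h(r)>0$ for all $r>0$, integration gives $h(r)\gtrsim r^n$.

Let $\Omega\subset B$ be the open set of points $x$ for which $h(r)=0$ for some $r>0$. Then $|\Omega\setminus G|=0$. No point outside $\Omega$ is a density point of $G$, so also $|G\setminus\Omega|=0$. Thus $P(\Omega)\leq P(E)$, $|E\setminus\Omega|=0$, and
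\begin{align}\label{eq-density}
|B_r(x)\setminus\Omega|\gtrsim r^n\qquad\text{for all }x\notin\Omega\text{ and }r>0.
\end{align}

It remains to show that every $u\in\tilde H_0^m(\Omega)$ lies in $H_0^m(\Omega)$. All derivatives of $u$ of order at most $m$ vanish a.e. outside $\Omega$. Let $S_\rho=\{x:\dist(x,\bR^n\setminus\Omega)<\rho\}$. Cover $S_\rho$ by balls of radius $2\rho$ with centers outside $\Omega$ and with bounded overlap. By \eqref{eq-density}, the Poincar\'e inequality applies on each ball. Iterating it, we find for $j\leq m$ that
\[
\|\nabla^ju\|_{L^2(S_\rho)}\lesssim\rho^{m-j}\|\nabla^mu\|_{L^2(S_{2^m\rho})}=o(\rho^{m-j})\qquad\text{as }\rho\to0.
\]
Choose smooth $\zeta_\rho$ equal to $0$ on $S_{\rho/2}$ and to $1$ off $S_\rho$, with $|\nabla^i\zeta_\rho|\lesssim\rho^{-i}$ for $i\leq m$. Then $\zeta_\rho u$ has compact support in $\Omega$ and converges to $u$ in $H^m$.
\end{proof}

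\subsection{The perimeter constraint}
\begin{proof}[Proof of Theorem \ref{thm-main2}]
Take a minimizing sequence for \eqref{eq-min}. Theorem \ref{thm-main1} replaces it, without increasing $F$, by sets $\Omega_j\in\cO_1$ contained in a ball $B$ whose radius depends only on $n$ and $m$. Pass to a subsequence along which every $\lambda_k(\Omega_j)$ has a limit $\lambda_k^\infty\in[0,\infty]$, and $\mathbf 1_{\Omega_j}\to\mathbf 1_E$ a.e. for some $E\subset B$ with $P(E)\leq1$. By Lemma \ref{lem-limit}, $\tilde\lambda_k(E)\leq\lambda_k^\infty$ for all $k$.

If $|E|=0$, all $\lambda_k^\infty$ are infinite, and we let $\Omega$ be a ball of unit perimeter. Otherwise let $\Omega$ be the set given by Lemma \ref{lem-hull}. If its perimeter is less than $1$, we add to it a ball of perimeter $1-P(\Omega)$ at distance $1$ from $B$. In all cases $P(\Omega)=1$, $D(\Omega)\lesssim1$, and $\lambda_k(\Omega)\leq\lambda_k^\infty$ for every $k$. Since $F$ is admissible, $\Omega$ solves \eqref{eq-min}. This proves (a).

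For (b), suppose that a solution $\Omega$ has a projection of length greater than $L$. After a rotation, $|\pi(\Omega)|>L$. Proposition \ref{prop-onedir} gives a disjoint union $\Omega'=\tau\Omega_1\cup Q$ with $P(\Omega')<1$ and $F(\Omega')\leq F(\Omega)$. Choose $t>1$ with $P(t\Omega')=1$. Then $F(t\Omega')<F(\Omega)$, a contradiction. Finally, the projections of a connected set are intervals, so every connected solution has diameter at most $L$.
\end{proof}

\subsection{The volume constraint}
We use Hedberg's theorem \cite[Theorem 9.1.3]{AH96} in the following form. Let $G\subset\bR^n$ be open and $u\in H^m(\bR^n)$. If the quasicontinuous representatives of all derivatives of $u$ of order at most $m-1$ vanish on $\bR^n\setminus G$, then $u\in H_0^m(G)$.

\begin{proof}[Proof of Corollary \ref{cor-volume}]
We first compare the two infima. For open sets, $\tilde\lambda_i\leq\lambda_i$. Conversely, let $|E|=1$ and $\tilde\lambda_k(E)<\infty$, and let $u_1,\ldots,u_k\in\tilde H_0^m(E)$ be the first eigenfunctions. Choose quasicontinuous representatives of their derivatives of order at most $m-1$. The set where one of these is nonzero has volume at most $1$. For any $\gamma>0$, it therefore lies in an open set $G$ with $|G|=1+\gamma$. Hedberg's theorem gives $\lambda_i(G)\leq\tilde\lambda_i(E)$ for $i\leq k$. Rescaling $G$ to unit volume and letting $\gamma\to0$ shows that the infima agree.

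Now take a minimizing sequence of open sets of unit volume. Their $k$th eigenvalues are bounded by some $\Lambda\geq1$. By Theorem \ref{thm-main3}, we may replace them, without increasing the first $k$ eigenvalues, by open sets of volume at most $1$ in a fixed ball of radius $\lesssim\Lambda^{\frac{n-1+\epsilon}{2s}}$. Their eigenvalues are bounded away from zero by Lemma \ref{lem-count}(a). After passing to a subsequence, Lemma \ref{lem-limit} and Fatou's lemma give a set $E$ in this ball with $|E|\leq1$ on which the functional does not exceed the infimum. We may assume that the ball has volume at least $1$, and enlarge $E$ inside it to unit volume. The resulting set is a minimizer.

For $\tilde\lambda_k$ alone the argument is the same. Comparison with the unit cube allows $\Lambda\lesssim k^{\frac{2s}n}$, which gives the stated bound on the diameter.
\end{proof}

\end{document}
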